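# Copy, freeze, merge: a short proof of the characterization of computable simple games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumabe and Mihara characterized the computable simple games by recursively enumerable sets of determining strings. Their theorem is a form of the Kreisel–Lacombe–Shoenfield–Ceitin theorem. The standard proof first shows that certain strings determine the game on finite coalitions, and then transfers this to all coalitions. We replace both steps by one observation: two frozen programs with compatible outputs can be continued to the same coalition, so they cannot have received opposite verdicts. The proof uses only a universal machine and the s-m-n theorem.

## 1. The theorem

Let $\varphi_e$ be the partial function computed by the Turing program with code $e$. A *coalition* is a recursive subset of $\mathbb N$, identified with its characteristic function. An *index* of a coalition $S$ is any $e$ with $\varphi_e=S$.

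A *simple game* is a map $\omega$ from coalitions to $\{0,1\}$, where 1 means winning and 0 means losing. It is *$\delta$-computable* if there is a partial recursive function $\delta$ such that
$$\delta(e)=\omega(S)\quad\text{whenever $e$ is an index of a coalition $S$.}$$
Nothing is assumed about $\delta$ on other inputs.

A *string* is a finite binary sequence. Two strings are *comparable* if one is an initial segment of the other, equality included. A string is *winning (losing) determining* if every coalition extending it is winning (losing).

**Theorem 1** (Kumabe and Mihara [7, Theorem 4]). *A simple game $\omega$ is $\delta$-computable if and only if there are an r.e. set $T_0$ of losing determining strings and an r.e. set $T_1$ of winning determining strings such that every coalition extends a string in $T_0\cup T_1$.*

## 2. Earlier proofs and what is new

As Kumabe and Mihara point out, Theorem 1 follows from the continuity theorem of Kreisel, Lacombe and Shoenfield [6] and Ceitin [2]. Textbook accounts of that theorem are [10, Theorem II.4.6] and [11, §15.3]. The short proofs use Kleene's recursion theorem, an approach usually credited to Gandy [3]; see Moschovakis [9, §4] for a modern exposition. Moschovakis [8], Spreen [12] and Bauer [1] treat more general spaces. Hoyrup and Rojas [4] connect the subject with Kolmogorov complexity.

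The direct proofs known to me, including that of [7], have the following plan when specialized to games.

1. **Copy and freeze.** Build a program that copies $\varphi_e$ until $\delta$ gives a verdict on the copy. This singles out a finite initial segment $\sigma_e$.
2. **Search for a counterexample.** Fix an effective list of indices of the finite coalitions. The program evaluates the game along this list, looking for an extension of $\sigma_e$ with the opposite value, and switches to it if one is found. Conclude that $\sigma_e$ determines the game *on finite coalitions*.
3. **Transfer.** Deduce that $\sigma_e$ determines the game on all coalitions.

Step 3 is often done with an approximation lemma, proved by a second diagonal argument; in [7] this is Lemma 1 together with Proposition 3. The shortest version I know avoids the second diagonal argument. Given a coalition $\varphi_d$ extending $\sigma_e$, it applies steps 1 and 2 to $d$ as well, and evaluates the game at a finite coalition extending both $\sigma_e$ and $\sigma_d$.

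**What is new.** We keep step 1, which is classical, and replace steps 2 and 3 by a single step. All frozen programs are given *the same continuation*. It waits for any two of them to have comparable outputs and opposite verdicts, and then makes those two compute the same coalition. To my knowledge this argument has not appeared before.

## 3. Proof of Theorem 1

**If.** Given an index $e$ of a coalition, enumerate $T_0$ and $T_1$ until an initial segment of $\varphi_e$ appears in some $T_i$, and output $i$.

**Only if.** Let $\delta$ compute $\omega$. We assign to each $e\in\mathbb N$, recursively, a program $e^*$ such that
$$
\varphi_{e^*}(x)\simeq
\begin{cases}
\varphi_e(x)&\text{if }x<t(e),\\
Z(x)&\text{otherwise,}
\end{cases}
\tag{1}
$$
where $t$, $T_0$, $T_1$ and $Z$ are defined as follows.

- If $\delta(e)$ and $\delta(e^*)$ are defined and equal, $t(e)$ is the number of steps needed to compute both. Otherwise $t(e)=\infty$.
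- $T_i$ is the set of strings $\varphi_e(0)\cdots\varphi_e(t(e)-1)$ with $\delta(e)=\delta(e^*)=i$. A number $e$ contributes a string only if all these values of $\varphi_e$ are defined and binary.
- To compute $Z(x)$, enumerate $T_0\times T_1$ in a fixed order until a comparable pair appears. Pad the longer string with infinitely many zeros and return bit $x$. If no such pair appears, $Z$ is nowhere defined.

The self-reference is resolved by Kleene's device [5]. Let $\Phi_c$ be the $c$-th partial recursive function of three variables. By the s-m-n theorem, take a total recursive $s$ with $\varphi_{s(c,e)}(x)\simeq\Phi_c(c,e,x)$. In the three definitions above, read $e^*$ as $s(c,e)$, with $c$ a parameter. Uniformly in $c$, the relation $x<t(e)$ is decidable (run the computation for $x$ steps), the sets $T_i$ are r.e., and $Z$ is partial recursive. So the right side of (1) is a partial recursive function of $(c,e,x)$. Fix $c$ to be an index of this function. Then (1) holds.

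**(A) Every coalition $S$ extends a string in $T_{\omega(S)}$.**

Let $\varphi_e=S$. If $t(e)=\infty$, then $\varphi_{e^*}=S$ by (1), so $\delta(e^*)=\omega(S)=\delta(e)$, which makes $t(e)$ finite. Hence $t(e)$ is finite, and $e$ contributes an initial segment of $S$ to $T_{\omega(S)}$.

**(B) No string in $T_0$ is comparable with a string in $T_1$.**

Otherwise the search defining $Z$ finds a pair $(\sigma_0,\sigma_1)$, and $Z$ is a coalition extending both strings. Let $e_i$ contribute $\sigma_i$ to $T_i$. By (1), $\varphi_{e_i^*}=Z$. Thus $\omega(Z)=\delta(e_i^*)=i$ for both $i=0$ and $i=1$, which is absurd.

By (A), every coalition $S$ has an initial segment in $T_{\omega(S)}$. By (B), it has none in $T_{1-\omega(S)}$. So the r.e. sets $T_0$ and $T_1$ are as required. ∎

## 4. Comparison

The table compares this proof with that of [7] and with the shortest version of the standard argument described in Section 2.

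| Ingredient | Proof in [7] | Shortest standard version | Section 3 |
|---|---|---|---|
| Diagonal constructions | 2 | 1 | 1 |
| Effective list of indices of the finite coalitions | yes | yes | no |
| For each $e$, a search that evaluates the game on extensions of $\sigma_e$ | yes | yes | no |
| Intermediate claim "determining for finite coalitions" | yes | yes | no |
| Transfer of that claim to all coalitions | yes | yes | no |

In place of the last four ingredients there is one search for a comparable pair of strings, and claim (B). The program $e^*$ now refers to the whole family of programs $d^*$ rather than only to itself. This costs nothing, because the single application of the s-m-n theorem supplies the whole family.

The new argument also uses less of the hypothesis. The standard step 2 needs $\delta$ to *converge* on the listed finite coalitions, since otherwise an unsuccessful search says nothing about them. Claim (B) compares two verdicts that have already been given. It needs only that $\delta$ never *contradicts itself*. The next section makes this precise.

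## 5. What the same proof gives

Nothing in this section is needed for Theorem 1.

Call a partial recursive function $\delta$ *consistent* if $\delta(a)=\delta(b)$ whenever both values are defined and $\varphi_a=\varphi_b$ is a total, eventually zero function. Consistency does not require $\delta$ to converge anywhere.

**Theorem 2.** *Let $\mathcal C$ be any class of total recursive functions, and let $F:\mathcal C\to\mathbb N$. The following are equivalent.*

1. *Some oracle machine outputs $F(f)$ on oracle $f$, for every $f\in\mathcal C$.*
2. *Some consistent partial recursive $\delta$ satisfies $\delta(e)=F(\varphi_e)$ whenever $\varphi_e\in\mathcal C$.*

*Proof.* Given the machine, compute $\delta(e)$ by running it and answering its queries with $\varphi_e$. For total $\varphi_e$ the outcome depends only on the function $\varphi_e$, so $\delta$ is consistent.

Conversely, given $\delta$, carry out the construction of Section 3 with strings over $\mathbb N$ and with a set $T_i$ for each $i\in\mathbb N$. These sets are uniformly r.e. Let $Z$ search for comparable strings in $T_i$ and $T_j$ for some $i\ne j$.

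The proof of (A) shows that every $f\in\mathcal C$ extends a string in $T_{F(f)}$. If the search succeeded, the proof of (B) would give two indices of the eventually zero function $Z$ on which $\delta$ takes the different values $i$ and $j$. This contradicts consistency, so strings in different sets $T_i$ are incomparable.

The required machine enumerates the sets $T_i$ until an initial segment of its oracle appears in one of them, and outputs that $i$. ∎

When $\mathcal C$ is the class of all total recursive functions, consistency is automatic, and Theorem 2 is the Kreisel–Lacombe–Shoenfield theorem for total effective operations.

**Dense bases.** The version in [6] drops consistency and assumes instead that $\mathcal C$ contains a uniformly recursive sequence $(g_k)$ that is dense in $\mathcal C$. To obtain it, let $Z$ be the first $g_k$ found to extend strings from two different sets $T_i$. As in (B), no $g_k$ does so. By density, no member of $\mathcal C$ does so, and the same oracle machine works.

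**Recursive sets of strings.** Kumabe and Mihara state without proof that $T_0$ and $T_1$ in Theorem 1 can be taken recursive. This follows by the usual padding. Replace $T_i$ by the set of strings $\rho$ that extend some string enumerated into $T_i$ within $|\rho|$ steps. The new set is recursive, and exactly the same coalitions have an initial segment in it.
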